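# Lifting paths from the shape invariant: exact criteria and the width of the strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which paths of area classes are realized by Lagrangian isotopies in a toric domain. We remove the monotonicity hypothesis from the obstruction of Hind and Zhang, and extend it to every supporting line of rational slope. This gives a necessary and sufficient condition for lifting any path in the unbounded strip of the shape invariant, for a class of domains containing balls, integral ellipsoids and polydisks. For the ball we also treat paths that leave the strip. A new construction determines the width of the strip for every ellipsoid, answering a recent question of Hind and Zhang. Applications include knotted tori in all ellipsoids.

## 1. Notation

On $\mathbb C^N$ let $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, $\omega=d\lambda$ and $\mu_j=\pi|z_j|^2$. For a relatively open $\Omega\subset\mathbb R^2_{\ge0}$ put $X_\Omega=\mu^{-1}(\Omega)$. The triangle $\Delta(a,b)=\{r/a+s/b<1\}$ gives the ellipsoid $E(a,b)$, with $a\le b$, and $B^4(R)=E(R,R)$. The rectangle $\{r<c,\ s<d\}$, with $c\le d$, gives the polydisk $P(c,d)$. We write $L(r,s)=\mu^{-1}(r,s)$, and $q(r,s)$ for the convex hull of $(0,0)$, $(2r,0)$, $(r,r+s)$, $(0,r+s)$.

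Let $\mathcal L(X)$ be the space of tori in $X$ that are Hamiltonian isotopic in $\mathbb C^2$ to some $L(r,s)$ with $r\le s$. By [Che96] the pair $(r,s)$ is unique. It defines a map $\mathcal P$, whose image is the reduced shape invariant $\mathrm{Sh}^+_H(X)$.

Paths $\gamma(t)=(r_t,s_t)$, $t\in[0,T]$, are smooth, satisfy $0<r_t\le s_t$, and start in $\Omega$. A path *lifts* if there is a smooth family $L_t\in\mathcal L(X_\Omega)$ with $\mathcal P(L_t)=\gamma(t)$ and $L_0=L(r_0,s_0)$. A torus over $(r,s)\in\Omega$ is *knotted* if it is not Hamiltonian isotopic to $L(r,s)$ inside $X_\Omega$.

## 2. Introduction

The path lifting problem for $\mathcal P$ asks how far the areas of a Lagrangian torus can be deformed inside a given domain. Hind and Zhang [HZ23] studied it for three families, which we describe by parameters $(m,h,\rho)$.

| $X_\Omega$ | $m$ | $h$ | $\rho$ |
|---|---|---|---|
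| $B^4(R)$ | $1$ | $R$ | $R/3$ |
| $E(a,ka)$, $k\in\mathbb N_{\ge2}$ | $k$ | $ka$ | $a/2$ |
| $P(c,d)$ | $0$ | $d$ | $c/2$ |

In each case $\mathrm{Sh}_H^+$ is the part of $\Omega\cup\{r<\rho\}$ where $r\le s$. Their main theorems concern a path that ends outside $\Omega$. It does not lift if it stays in $\{(m+1)r+s\ge h\}$ and $r_t/s_t$ is monotone. It does lift if, before leaving $\Omega$, it enters
$$F=\{r<\rho,\ (m+1)r+s<h\}$$
and afterwards stays in $\{r<\rho\}$. These two conditions leave a gap, which we close for all paths in the strip $\{r<\rho\}$ and for many others.

For $E(1,x)$ with $1<x<2$, even the width $w(x)$ of the strip was unknown. Here $w(x)$ is the supremum of those $w$ for which $\mathrm{Sh}^+_H$ contains every $(r,s)$ with $0<r\le w$ and $r\le s$. The bounds $\frac{x}{x+2}\le w(x)\le\min\{\frac12,\frac x3\}$ are proved in [HZ26, §1.2], where the exact value is left open.

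**Theorem 2.1.** *For every ellipsoid $E(a,b)$, the map $\mathcal P$ has a smooth section over $\{0<r<\min\{\frac a2,\frac b3\},\ r<s\}$. Consequently $w(x)=\min\{\frac12,\frac x3\}$ for $1<x<2$.*

### 2.1. Hamiltonian knottedness

The next result extends the knottedness theorems of [HZ23] to arbitrary axis ratios.

**Theorem 2.2.** *Let $x=b/a\ge1$ be real, and let $(r,s)\in\Delta(a,b)$ satisfy $0<r<s$ and $r<\min\{\frac a2,\frac b3\}$. If*
$$(\lfloor x\rfloor+1)r+s\ge b\qquad\text{or}\qquad(\lceil x\rceil+1)r+s\ge\lceil x\rceil a,$$
*then $E(a,b)$ contains a knotted torus over $(r,s)$.*

### 2.2. Path lifting

Our basic obstruction needs neither monotonicity of the path nor convexity of the domain.

**Theorem 2.3 (General obstruction).** *Let $m,n\ge0$ be integers and $\Omega\subset\{mr+ns<h\}$. Suppose that $\gamma$ lifts, and that $r_t<s_t$ and $(m+1)r_t+ns_t\ge h$ for all $t$. Then $mr_t+ns_t<h$ for all $t$.*

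Call $\Omega$ *of type $(m,h,\rho)$*, with $m\in\mathbb Z_{\ge0}$ and $0<\rho\le h/(m+2)$, if it lies in $\{mr+s<h\}$ and contains the interior, relative to $\mathbb R^2_{\ge0}$, of
$$\mathrm{conv}\{(0,0),\ (2\rho,0),\ (\rho,h-m\rho),\ (0,h)\}.$$
The domains in the table have the listed types. Any convex $\Omega$ lying under a non-increasing graph that begins with a segment of integer slope is also of such a type, for small $\rho$.

**Theorem 2.4 (Path lifting in the strip).** *Let $\Omega$ be of type $(m,h,\rho)$, and let $\gamma$ be any path in $\{r<\rho\}$. Then $\gamma$ lifts if and only if it stays in $\Omega$ until it first enters $F$, or for all time if it never enters $F$.*

Outside the strip new obstructions appear. For $k\in\mathbb N$ put
$$A_k=\{(3k-1)r+s\ge kR\},\qquad \Delta_k=\{(3k-2)r+s<kR\}.$$
In $\{r\le s\}$, the set $A_1$ is the complement of $F$ and $\Delta_1$ is the moment image of the ball.

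**Theorem 2.5 (Path lifting for $B^4(R)$).** *Let $\gamma$ be a path with $r_t<s_t$ for all $t$.*

**(I)** *If $\gamma$ lifts and $r_t\ge R/3$, then for some $k\ge1$ the component of $\gamma^{-1}(A_k)$ containing $t$ is mapped into $\Delta_k$.*

**(II)** *Call a component of $\gamma^{-1}(A_1)$ exceptional if it does not contain $0$, contains times with $r_t\ge R/3$, and satisfies $4r_t+s_t<2R$ at all such times. Suppose there is no exceptional component. Then $\gamma$ lifts if and only if every component that contains $0$, or a time with $r_t\ge R/3$, is mapped into $\Delta_1$.*

These results fall short of a criterion for all paths. Section 6 shows that the criterion in (II) fails when exceptional components are allowed, and we do not claim that (I) is sufficient. For the other domains we have no exact criterion outside the strip.

### 2.3. Symplectic embeddings

The embedding obstruction of [HZ23] now holds for all rational ellipsoids and for non-monotone paths.

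**Corollary 2.6.** *Let $E=\{m\mu_1+n\mu_2<h\}$ with $m,n\in\mathbb N$, and let $E'\subset X_\Omega\cap E$ be a closed toric ellipsoid. Suppose that a path in $\Omega\cap\{r<s,\ (m+1)r+ns\ge h\}$ joins $\mu(E')$ to the complement of $\mu(E)$. Then no Hamiltonian diffeomorphism of $\mathbb C^2$ maps $X_\Omega$ into $E$.*

### 2.4. Related work

The closest work is [HZ23], which follows a single punctured curve through its degenerations. Shape invariants are computed in [HO20, HK26, HZ26], and isotopies with linear flux are studied in [EGM18, STV18].

Our obstructions follow the whole disc potential, and therefore rely on Fukaya's virtual techniques [Fuk10]. Low-area discs are used to constrain isotopies in [CS16, STV18], and potentials are transported along isotopies in [Yua24, Yua26]. Section 4 also uses a version of Biran's circle bundle construction [Bir06], and the invariance of constant terms under wall-crossing, familiar from [Aur07, ACGK12].

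Sufficiency in Theorems 2.4 and 2.5 comes from the folding construction of [HZ23]. The proof of Theorem 2.1 combines Mohnke's tori [Moh01] with Guth's use of a punctured torus [Gut08].

## 3. Background and preliminary

### 3.1. Periods

Given an isotopy $L_t$ starting at a product torus, transport the standard basis $e_1,e_2$ of $H_1(L_0)$ along it. The *periods* of $L_t$ are the integrals $(\tilde r_t,\tilde s_t)$ of $\lambda$ over this basis.

**Lemma 3.1.** *If $L_t$ lifts $\gamma$ and $r_t<s_t$ for all $t$, then the periods are $\gamma(t)$.*

*Proof.* Both pairs are the actions of a basis of Maslov index two classes. Hence $\tilde s_t-\tilde r_t=\pm(s_t-r_t)$ and $\tilde r_t-r_t\in\mathbb Z\,(s_t-r_t)$. By continuity the sign and the integer are constant, and the pairs agree at $t=0$. ∎

### 3.2. Disc potentials

Let $L\subset\mathbb{CP}^N$, $N\in\{2,3\}$, be a Lagrangian torus with its standard spin structure. Put $\Gamma=H_2(\mathbb{CP}^N,L)$ and write $\mathrm{Mas}$ for the Maslov index. We use formal sums $\sum_{\beta\in\Gamma}a_\beta z^\beta$ with real coefficients and finitely many terms below any given area.

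We quote the following from [Fuk10, Theorems 1.1, 1.2 and §§8–14]. The version labelled by relative classes, and Fukaya's trick, are treated in detail in [Yua20].

**Theorem 3.2 (Fukaya).** *A tame almost complex structure $J$, with auxiliary choices, gives a unital cyclic filtered $A_\infty$ structure $\{\mathfrak m_{k,\beta}\}$ on $H^*(L;\mathbb R)$, with $\deg\mathfrak m_{k,\beta}=2-k-\mathrm{Mas}(\beta)$. A path $J_\tau$ joins any two such structures by a unital cyclic pseudo-isotopy $\{\mathfrak m^\tau_{k,\beta},\mathfrak c^\tau_{k,\beta}\}$, with $\deg\mathfrak c^\tau_{k,\beta}=1-k-\mathrm{Mas}(\beta)$.*

*Operators with $\beta\ne0$ vanish unless $\beta$ is a sum of classes of nonconstant $J_\tau$-holomorphic discs and spheres, and $\mathfrak c^\tau_{k,0}=0$. Both families satisfy the divisor axiom: for $x\in H^1(L)$,*
$$\mathfrak m_{k,\beta}(x,\dots,x)=\frac{x(\partial\beta)^k}{k!}\,\mathfrak m_{0,\beta},$$
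*and likewise for $\mathfrak c$.*

If there are no discs of negative index, then $\sum\mathfrak m_{0,\beta}z^\beta=W\cdot1+Q$. The *potential* $W$ involves classes of index two. The term $Q$ involves classes of index zero and has coefficients in $H^2(L)$.

Now let $Y$ be a union of coordinate hyperplanes, and let $L_t\subset\mathbb{CP}^N\setminus Y$ be a Lagrangian isotopy starting at a toric fibre. Identify the groups $\Gamma$ along it, and let $e_1,\dots,e_{N+1}$ be the basic disc classes of $L_0$. Call a class *$t$-positive* if it has positive area at time $t$ and nonnegative intersection with each hyperplane in $Y$. A *wall class at $t$* is a $t$-positive class of index zero.

**Proposition 3.3.** *There are times $0=t_0\le\dots\le t_M=T$ and series $W_1,\dots,W_M$ with the following properties.*

1. *$W_1=z^{e_1}+\dots+z^{e_{N+1}}$.*
2. *For $t\in[t_{i-1},t_i]$, all terms of $W_i$ have $t$-positive classes of index two, and only finitely many lie below any given area at time $t$.*
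3. *$W_{i+1}$ is obtained from $W_i$ by the flow of derivations*
$$D_\tau z^\beta=\sum_\alpha c_\alpha^\tau(\partial\beta)\,z^{\beta+\alpha},\qquad c^\tau_\alpha\in H^1(L;\mathbb R),$$
*where $\alpha$ runs over wall classes at $t_i$.*
4. *If $N=2$ and $\partial\beta=0$, the coefficient of $z^\beta$ in any given power of $W_i$ is independent of $i$.*

*Proof.* We use tame structures that are standard near $Y$. Nonconstant holomorphic discs and spheres then have $t$-positive classes. A simple disc of negative index has expected dimension $N-3+\mathrm{Mas}\le-2$, so none occurs in a generic path. Every disc class is a sum of classes of simple discs [Laz11], and spheres have positive Chern number. So generic paths have no stable discs of negative index.

For each $t$ choose a generic structure for $L_t$, taking the standard one at $t=0$. Transport it by an ambient isotopy that follows the tori and is supported away from $Y$. It remains tame for nearby times, and the transported $A_\infty$ structure is valid at those times. This is Fukaya's trick. Compactness of $[0,T]$ gives the partition and series satisfying (2). For the standard structure, $Q=0$ and (1) holds [CO06].

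At $t_i$ join the two structures by a generic path. Let $\mathfrak m_*(x)=\sum z^\beta\mathfrak m^\tau_{k,\beta}(x,\dots,x)$, and define $\mathfrak c_*(x)$ similarly. By degree, only classes of index zero contribute to $\mathfrak c_*(x)$, and its coefficients lie in $H^1(L)$. The defining equation of a pseudo-isotopy gives
$$\partial_\tau\mathfrak m_*(x)=\pm\sum\mathfrak m(x,\dots,\mathfrak c_*(x),\dots,x)\pm\sum\mathfrak c(x,\dots,\mathfrak m_*(x),\dots,x).$$
The first sum is the derivative of $\mathfrak m_*$ in the direction $\mathfrak c_*(x)$. In the second, the multiple of the unit drops out, and the rest is linear in $Q$ with coefficients of positive area. Induction on area shows that $Q$ stays zero. By the divisor axiom, the remaining equation is $\partial_\tau W=D_\tau W$ with $c^\tau_\alpha=\pm\mathfrak c^\tau_{0,\alpha}$. This proves (3).

For $N=2$, a wall class has $\partial\alpha\neq0$. Cyclicity of $\mathfrak c_{1,\alpha}$ and the divisor axiom give
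$$x(\partial\alpha)\int_L c_\alpha\wedge x'=\pm\, x'(\partial\alpha)\int_L c_\alpha\wedge x .$$
Choose $x(\partial\alpha)\ne0$, and $x'\neq0$ with $x'(\partial\alpha)=0$. Then $c_\alpha$ is proportional to $x'$, so $c_\alpha(\partial\alpha)=0$. Hence the image of $D_\tau$ contains no term with zero boundary. Powers of $W$ evolve by the same derivation, and (4) follows. ∎

By (3), each of $W_i$ and $W_{i+1}$ differs from the other only by terms whose class is one of its own classes plus a nonempty sum of wall classes.

## 4. Obstructions to path liftings

### 4.1. Proof of Theorem 2.3

By Lemma 3.1 it suffices to prove the following statement, in which the tori need not belong to $\mathcal L(X)$. Put $K=m\mu_1+n\mu_2$.

**Proposition 4.1.** *Let $L_t\subset\{K<h\}$ be a Lagrangian isotopy starting at a product torus, with periods $(r_t,s_t)$. Put $\delta_t=h-mr_t-ns_t$. If $\delta_t\le r_t\le s_t$ for all $t$, then $\delta_t>0$ for all $t$.*

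*Proof.* Let $\psi_\theta(z)=(e^{2\pi im\theta}z_1,e^{2\pi in\theta}z_2)$, and define
$$\widetilde L_t=\Big\{\Big(\psi_\theta(z),\ \sqrt{(h-K(z))/\pi}\;e^{2\pi i\theta}\Big)\ \Big|\ z\in L_t,\ \theta\in\mathbb R/\mathbb Z\Big\}\subset\mathbb C^3\setminus\{z_3=0\}.$$
The last coordinate determines $\theta$, so this torus is embedded. The form $\lambda$ pulls back to $\lambda|_{L_t}+h\,d\theta$, so it is Lagrangian.

At $t=0$ it is the product torus with actions $(r_0,s_0,\delta_0)$, and the $\theta$-circle has class $me_1+ne_2+e_3$. Therefore $e_1,e_2,e_3$ have areas $r_t,s_t,\delta_t$ at time $t$.

Compactify a large ball containing all $\widetilde L_t$ to $\mathbb{CP}^3$. Let $Y$ consist of $\{z_3=0\}$ and the hyperplane at infinity. The intersection numbers of a class with these are its coefficients of $e_3$ and $e_4$.

A wall class has nonnegative $e_4$-coefficient. If this coefficient vanishes, the class is $j(e_2-e_1)+p(e_3-e_1)$ with $p\ge0$, and its area is
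$$j(s_t-r_t)+p(\delta_t-r_t)>0 .$$
The hypotheses force $j\ge1$. Thus a nonempty sum of wall classes has positive $e_4$-coefficient, or has zero $e_4$-coefficient and positive $e_2$-coefficient.

It follows that $e_3$ is never one of $e_1,\dots,e_4$ plus such a sum. By Proposition 3.3, the coefficient of $z^{e_3}$ in every $W_i$ equals $1$. So $e_3$ is $t$-positive for all $t$, which gives $\delta_t>0$. ∎

**Remark 4.2.** A monotone path as in [HZ23] may begin with a segment on the diagonal. Over that segment a lift is Hamiltonian up to scaling. Afterwards its periods are $\gamma(t)$ or the mirror image of $\gamma(t)$. Proposition 4.1 covers the first case. For the domains in the table it also covers the second: exchange the coordinates, and use the inequality $r+ks<ka$ for the ellipsoid and $s<c$ for the polydisk.

### 4.2. Proof of (I) in Theorem 2.5

Compactify the ball to $\mathbb{CP}^2$, let $Y$ be the line at infinity, and let $H$ be its class. Put
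$$u=R-3r,\qquad v=s-r>0,\qquad [p,\ell]=p(H-3e_1)+\ell(e_1-e_2).$$
The classes $[p,\ell]$ are exactly those of index zero. Such a class has area $pu-\ell v$ and intersection number $p$ with $Y$.

We label the term $z^{e_1+[p,\ell]}$ by $(p,\ell)$. Its area is $r+pu-\ell v$. The terms of $W_1$ are $(0,0)$, $(0,-1)$ and $(1,1)$.

All terms have $p\ge0$, and wall classes with $p=0$ have $\ell<0$. Hence in every $W_i$ the term $(0,0)$ has coefficient $1$, and terms with $\ell\ge1$ have $p\ge1$.

Fix $t$ with $u_t\le0$, and let $W$ be a series $W_i$ valid at $t$. Its terms with $\ell\ge0$ have area at most $r_t$, so there are finitely many of them.

**Step 1: $W$ has a term with $\ell\ge1$.** Suppose not. Write the part of $W$ with $\ell=0$ as $z^{e_1}g(\xi)$, where $\xi=z^{[1,0]}$. Then $g$ is a polynomial with $g(0)=1$, and only this part contributes to the coefficient of $z^{pH}$ in $W^{3p}$. By Proposition 3.3(4),
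$$\text{the coefficient of }\xi^p\text{ in }g(\xi)^{3p}\text{ equals }\frac{(3p)!}{(p!)^3}\qquad\text{for all }p\ge0 .$$
Let $\xi(y)$ be the power series solving $\xi=y\,g(\xi)^3$. Lagrange inversion gives
$$\sum_{p\ge0}\frac{(3p)!}{(p!)^3}\,y^p=\frac1{1-y\,(g^3)'(\xi(y))},$$
which is an algebraic function of $y$.

By Stirling's formula, the coefficients on the left are asymptotic to $\frac{\sqrt3}{2\pi}\,27^p/p$. The sum therefore grows like a positive multiple of $-\log(1-27y)$ as $y\uparrow1/27$. This is impossible for an algebraic function, which has a Puiseux expansion there.

**Step 2: one such term persists.** Among the terms with $\ell\ge1$, choose $(p,\ell)$ minimizing $p/\ell$, and set $k=\lceil p/\ell\rceil$. Then $1\le k\le p$.

Since $A_k=\{ku\le v\}$, we have $\gamma(t)\in A_k$. Let $I$ be the component of $\gamma^{-1}(A_k)$ containing $t$. The functional
$$\nu(p',\ell')=\ell p'-p\ell'$$
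is nonnegative on all terms of $W$ and vanishes on $(p,\ell)$.

We claim that $\nu>0$ on every wall class $[p',\ell']$ at a time in $I$. If $\ell'\le0$ this is clear, because $p'\ge0$ and the class is nonzero. If $\ell'\ge1$, then $p'u>\ell'v$ forces $u>0$. Hence $p'/\ell'>v/u\ge k\ge p/\ell$, as required.

Apply Proposition 3.3(3) forwards and backwards from $t$. Throughout $I$, no term with $\nu<0$ appears, and the terms with $\nu=0$ do not change. Thus $(p,\ell)$ persists, and
$$r+pu-\ell v>0\quad\text{on }I .$$

**Step 3: comparison with $\Delta_k$.** On $I$ we have $pu-\ell v\le ku-v$. When $u\le0$, this follows from $p\ge k$ and $\ell\ge1$. When $u>0$, it follows from
$$pu-\ell v\le\ell(ku-v)\le ku-v.$$
So $r+ku-v=kR-(3k-2)r-s$ is positive on $I$, that is, $\gamma(I)\subset\Delta_k$. ∎

## 5. Construction of path lifting

### 5.1. Path lifting criterion

We use the folding construction of Hind and Zhang in the following form.

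**Proposition 5.1** ([HZ23, Theorem 5.2, Lemma 5.3 and the proof of Corollary 5.4]). *Let $\gamma:[t_0,t_1]\to\{0<r<s\}$ satisfy $q(r_t,r_t)\subset\Omega$ for all $t$, and $q(\gamma(t_0))\subset\Omega$. Then $\gamma$ has a lift consisting of product tori near $t_0$. If also $q(\gamma(t_1))\subset\Omega$, the lift can be chosen to consist of product tori near $t_1$ as well.*

**Corollary 5.2.** *Let $\Omega$ be of type $(m,h,\rho)$. Suppose that each component $I$ of $[0,T]\setminus\gamma^{-1}(F)$ satisfies either $\gamma(I)\subset\Omega$, or $0\notin I$ and $r<\rho$ on $I$. Then $\gamma$ lifts.*

*Proof.* Checking vertices shows that $q(r,r)\subset\Omega$ for $r<\rho$, and $q(r,s)\subset\Omega$ for $(r,s)\in F$. Also $\overline F\cap\{r>0\}\subset\Omega$. By uniform continuity, only finitely many components leave $\Omega$.

On such a component $(m+2)r<h\le(m+1)r+s$, so $r<s$. Enlarge these components slightly to disjoint intervals on which $r<\min\{\rho,s\}$. We can arrange that their endpoints are mapped into $F$, except possibly for the endpoint $T$. Use Proposition 5.1 on these intervals and product tori elsewhere. ∎

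*Proof of Theorem 2.4.* Sufficiency is Corollary 5.2. For necessity, suppose $\gamma(0)\notin F$, and let $I$ be the component of $[0,T]\setminus\gamma^{-1}(F)$ containing $0$. As above, $r<s$ on $I$. Theorem 2.3 with $n=1$ gives $mr+s<h$ on $I$. Together with $r<\rho$, this means $\gamma(I)\subset\Omega$. ∎

*Proof of (II) in Theorem 2.5.* Sufficiency is again Corollary 5.2. Conversely, suppose $\gamma$ lifts. A component containing $0$ is mapped into $\Delta_1$ by Theorem 2.3. Any other component meeting $\{r\ge R/3\}$ contains a time at which $r\ge R/3$ and $4r+s\ge2R$. Such a point lies in no $\Delta_k$ with $k\ge2$. So (I) holds at that time with $k=1$. ∎

### 5.2. Proof of Theorem 2.1

We first record a standard local fact. Give $A=(\mathbb R/\mathbb Z)\times\mathbb R$ its usual area form, and let $C_0$ be the circle at height $0$.

**Lemma 5.3.** *Let $\iota$ symplectically embed a neighborhood of $C_0\times\{0\}\subset A\times\mathbb C$ into $\mathbb C^2$. Suppose that the image of this circle has action zero, and that the loop of planes $d\iota(TC_0\oplus\mathbb R)$ has Maslov index zero. Then for small $r,v>0$, the image of the torus $(\mathbb R/\mathbb Z)\times\{v\}\times\{\pi|z|^2=r\}$ is Hamiltonian isotopic to $L(r,r+v)$.*

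*Proof.* Any two embedded circles of action zero in $\mathbb C^2$ are isotopic through such circles. Indeed, one takes a smooth isotopy and corrects the action by small, rapid circular oscillations in the symplectic normal directions. This is the usual flexibility of subcritical isotropic submanifolds [EM02]. An isotopy of constant action extends to a Hamiltonian isotopy.

The stabilizer of a nonzero vector in $\mathrm{Sp}(4,\mathbb R)$ retracts to $\mathrm U(1)$. So the differential of $\iota$ along the circle is determined up to homotopy by the Maslov index. By the isotropic neighborhood theorem, all germs satisfying the hypotheses agree up to Hamiltonian isotopy.

It therefore suffices to treat one $\iota$. Take an equivariant chart around a free orbit in the zero level of $\mu_2-\mu_1$. Its Maslov index vanishes because this circle action has determinant one. The torus is then invariant, lies in the level $v>0$, and projects to a circle enclosing area $r$ in the reduced plane. The same holds for $L(r,r+v)$. A Hamiltonian isotopy between the two circles lifts to $\mathbb C^2$. ∎

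Since $E(2\rho,3\rho)\subset E(a,b)$ for $\rho=\min\{a/2,b/3\}$, it suffices by scaling to treat $E(2,3)$, with $r<1$.

**Step 1: a surface of section.** The Reeb flow on $\partial E(2,3)$ is $\psi_t(z)=(e^{\pi it}z_1,e^{2\pi it/3}z_2)$. The polynomial $f=z_1^2+z_2^3$ satisfies $f\circ\psi_t=e^{2\pi it}f$. Hence
$$\Sigma=\{z\in\partial E(2,3)\mid f(z)\in\mathbb R_{>0}\}$$
is transverse to the flow, with return time $1$. Weighted scaling identifies $\Sigma$ with the curve $\{f=1\}$, a once-punctured torus.

Let $\eta=\lambda|_\Sigma$. Then $d\eta$ is an area form. Let $\phi^\tau$ be its Liouville flow, so $(\phi^\tau)^*\eta=e^\tau\eta$.

As $\epsilon\to0$, the curves $\Sigma\cap\{f=\epsilon\}$ converge smoothly to the Reeb orbit $\partial E(2,3)\cap\{f=0\}$. So $\eta$ does not vanish along them for small $\epsilon$. By Stokes' theorem, the Liouville field points out of the compact surfaces $\Sigma\cap\{f\ge\epsilon\}$. Thus $\phi^\tau$ is defined for all $\tau\le0$.

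For $\kappa>0$ we obtain an embedding
$$G_\kappa:\Sigma\times(0,1)\times(\kappa,\infty)\to\mathbb C^2,\qquad G_\kappa(p,t,\sigma)=\sqrt\sigma\,\psi_t\big(\phi^{\log(\kappa/\sigma)}(p)\big).$$
Since $\eta$ vanishes on the Liouville field,
$$G_\kappa^*\lambda=\sigma\,dt+\kappa\eta .$$
For embedded loops $C\subset\Sigma$ and $D\subset(0,1)\times(\kappa,\infty)$, the torus $T(C,D,\kappa)=G_\kappa(C\times D)$ is therefore Lagrangian. Its periods are $\kappa\int_C\eta$ and the area enclosed by $D$. It lies in $E(2,3)$ if $\sigma<1$ on $D$.

**Step 2: curves of arbitrary action.** Take a nonseparating oriented simple curve in $\Sigma$. There is a compactly supported closed one-form with period $1$ on it. Flow the curve along the symplectically dual vector field. This changes its action at a constant nonzero rate, and gives a smooth family of embedded curves $C_y$, $y\in\mathbb R$, with $\int_{C_y}\eta=y$.

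The loop $C_y\times\{\mathrm{pt}\}$ has Maslov index zero on these tori. To see this, note that the unitary involution $(z_1,z_2)\mapsto(-z_1,z_2)$ preserves $\Sigma$ and commutes with $G_\kappa$. It acts as $-1$ on $H_1(\Sigma)$, so it takes $C_y$ to a curve isotopic to its reverse. The Maslov index therefore equals its own negative.

For $0<r<1$ put $\kappa_r=(1-r)/2$. Choose a smooth family of loops $D_r\subset(0,1)\times(\kappa_r,1)$ enclosing area $r$. For $v=s-r>0$ define
$$S(r,s)=T(C_{v/\kappa_r},D_r,\kappa_r)\subset E(2,3).$$

**Step 3: the Hamiltonian isotopy class.** Fix a small $\epsilon>0$. For $\kappa_r\le\kappa\le1/\epsilon$, the tori
$$T\big(C_{v/\kappa},\,D_r+(0,\kappa-\kappa_r),\,\kappa\big)$$
have constant periods, so they are Hamiltonian isotopic in $\mathbb C^2$.

Multiplying the last one by $\sqrt\epsilon$ gives $T(C_{\epsilon v},D',1)$, where $D'$ encloses area $\epsilon r$. Keeping this area fixed, deform $D'$ to a round circle centered at $(\frac12,2)$. In an annulus around $C_0$, deform $C_{\epsilon v}$, keeping its action fixed, to the circle at height $\epsilon v$.

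Lemma 5.3 now applies to $G_1$ near $C_0\times\{(\frac12,2)\}$. It shows that the rescaled torus is Hamiltonian isotopic to $L(\epsilon r,\epsilon s)$. Scaling back, $\mathcal P(S(r,s))=(r,s)$, so $S$ is the required section.

Finally, the points $(r,r)$ with $r<\rho$ lie in $\Delta(a,b)$. Hence $w(x)\ge\min\{\frac12,\frac x3\}$, which matches the upper bound of [HZ26]. ∎

### 5.3. Proof of Theorem 2.2

The triangle $\Delta(a,b)$ lies in both $\{\lfloor x\rfloor r+s<b\}$ and $\{\lceil x\rceil r+s<\lceil x\rceil a\}$. Let $S$ be the section from Theorem 2.1, and suppose that $S(r,s)$ is unknotted. Applying a Hamiltonian diffeomorphism of $E(a,b)$ to the family $S(r,s+t)$ gives a lift of $t\mapsto(r,s+t)$ on any interval $[0,T]$. This path satisfies the hypothesis of Theorem 2.3 for one of the two half-planes, and leaves that half-plane for large $T$. This is a contradiction. ∎

## 6. Two exotic examples

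Take $R=1$, and smooth the corners of the following polygonal paths.

**A path that starts in $F$ and does not lift.** Let $\gamma_1$ run through
$$(0.1,0.2),\quad(0.42,0.5),\quad(0.3,0.6),\quad(0.3,1.2).$$
It lies in $\mathrm{Sh}^+_H(B^4(1))$. The set $\gamma_1^{-1}(A_1)$ is an interval. It contains the second vertex, where $r>\frac13$ and $4r+s>2$, and its image leaves $\Delta_1$. By Theorem 2.5, $\gamma_1$ does not lift. So the criterion of Theorem 2.4 is not sufficient outside the strip.

**An exceptional path that lifts.** Let $\gamma_2$ run through
$$(0.1,0.2),\quad(0.35,0.5),\quad(0.1,1.2).$$
It lies in $\Delta(\frac c2,2c)$ for some $c<1$. By [MS12], a Hamiltonian diffeomorphism $\Phi$ of $\mathbb C^2$ maps the closure of $E(\frac c2,2c)$ into $B^4(1)$.

Embeddings of a closed ellipsoid into an open ellipsoid form a connected space [McD09, Corollary 1.6]. Applying this to the closure of $E(\frac c2,c)$ shows that $\Phi(L(0.1,0.2))$ is unknotted. After a Hamiltonian diffeomorphism of the ball, the tori $\Phi(L(\gamma_2(t)))$ therefore lift $\gamma_2$.

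However, the interval $\gamma_2^{-1}(A_1)$ contains times with $r\ge\frac13$, and its image leaves $\Delta_1$. So the hypothesis in (II) of Theorem 2.5 cannot be dropped. For this path, (I) holds with $k=2$.

## 7. Obstructions to symplectic embeddings

*Proof of Corollary 2.6.* Let $\gamma$ be the given path, and suppose $\Phi(X_\Omega)\subset E$. By the connectedness result just quoted, we may compose $\Phi$ with a Hamiltonian diffeomorphism of $E$ so that $\Phi$ restricts to the inclusion on $E'$. Then $\Phi(L(\gamma(t)))$ is a lift of $\gamma$ to $\mathcal L(E)$. Theorem 2.3 forces $\gamma$ to remain in $\mu(E)$, a contradiction. ∎

## References

- [ACGK12] M. Akhtar, T. Coates, S. Galkin, A. Kasprzyk, *Minkowski polynomials and mutations*, SIGMA 8 (2012).
- [Aur07] D. Auroux, *Mirror symmetry and T-duality in the complement of an anticanonical divisor*, J. Gökova Geom. Topol. 1 (2007).
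- [Bir06] P. Biran, *Lagrangian non-intersections*, Geom. Funct. Anal. 16 (2006).
- [Che96] Yu. Chekanov, *Lagrangian tori in a symplectic vector space and global symplectomorphisms*, Math. Z. 223 (1996).
- [CO06] C.-H. Cho, Y.-G. Oh, *Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds*, Asian J. Math. 10 (2006).
- [CS16] Yu. Chekanov, F. Schlenk, *Lagrangian product tori in symplectic manifolds*, Comment. Math. Helv. 91 (2016).
- [EGM18] M. Entov, Y. Ganor, C. Membrez, *Lagrangian isotopies and symplectic function theory*, Comment. Math. Helv. 93 (2018).
- [EM02] Y. Eliashberg, N. Mishachev, *Introduction to the h-principle*, AMS, 2002.
- [Fuk10] K. Fukaya, *Cyclic symmetry and adic convergence in Lagrangian Floer theory*, Kyoto J. Math. 50 (2010).
- [Gut08] L. Guth, *Symplectic embeddings of polydisks*, Invent. Math. 172 (2008).
- [HK26] R. Hind, E. Kerman, *New constraints on Lagrangian embeddings and the shape invariant*, arXiv:2602.10291.
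- [HO20] R. Hind, E. Opshtein, *Squeezing Lagrangian tori in dimension 4*, Comment. Math. Helv. 95 (2020).
- [HZ23] R. Hind, J. Zhang, *Hamiltonian knottedness and lifting paths from the shape invariant*, Compos. Math. 159 (2023); arXiv:2105.04526.
- [HZ26] R. Hind, J. Zhang, *The shape invariant and Banach–Mazur geometry*, arXiv:2611.40449.
- [Laz11] L. Lazzarini, *Relative frames on J-holomorphic curves*, J. Fixed Point Theory Appl. 9 (2011).
- [McD09] D. McDuff, *Symplectic embeddings of 4-dimensional ellipsoids*, J. Topol. 2 (2009).
- [Moh01] K. Mohnke, *Holomorphic disks and the chord conjecture*, Ann. of Math. 154 (2001).
- [MS12] D. McDuff, F. Schlenk, *The embedding capacity of 4-dimensional symplectic ellipsoids*, Ann. of Math. 175 (2012).
- [STV18] E. Shelukhin, D. Tonkonog, R. Vianna, *Geometry of symplectic flux and Lagrangian torus fibrations*, arXiv:1804.02044.
- [Yua20] H. Yuan, *Family Floer program and non-archimedean SYZ mirror construction*, arXiv:2003.06106.
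- [Yua24] H. Yuan, *Non-archimedean analytic continuation of unobstructedness*, arXiv:2401.02577.
- [Yua26] H. Yuan, *Existence of pseudo-holomorphic disks via non-archimedean disk potentials*, arXiv:2606.13122.
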